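\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\uC}{\underline{\mathcal C}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pc}{\mathbb P_c}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}

\title[Stability of the catenoid without modulation]{Stability of the catenoid for the hyperbolic vanishing mean curvature equation without modulation}
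\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L\"uhrmann, Oh and Shahshahani: for $n\ge5$, the $n$-dimensional catenoid is asymptotically stable as a timelike minimal hypersurface of Minkowski space, up to a translation and a boost, for a codimension one set of perturbations with no symmetry. We write the solution as a normal graph over the final catenoid. That catenoid and the coefficient of the unstable mode are found together by one application of Brouwer's theorem. The only linear estimates needed concern time-independent operators, and they may lose derivatives. The argument also improves the decay exponent from $\frac94$ to $\frac52$, up to an arbitrarily small loss, with constant translation and boost parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The product of a catenoid with the time axis is a static, non-flat solution of the \emph{hyperbolic vanishing mean curvature} (HVMC) equation. L\"uhrmann, Oh and Shahshahani \cite{LOS} proved its codimension one asymptotic stability outside symmetry in dimensions $n\ge5$. Their proof follows the moving catenoid by modulation along a dynamically constructed foliation. Here we prove the same theorem by a perturbation argument around one fixed catenoid. No result of \cite{LOS} is used.

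\subsection{Stability Problems for the Hyperbolic Vanishing Mean Curvature Equation}
Let $\eta$ be the Minkowski metric on $\R^{1+(n+1)}$, with coordinates $(X^0,X',X^{n+1})$, $X'\in\R^n$. A timelike hypersurface $\cM$, parameterized by $\Phi$, solves the HVMC equation if
\begin{equation}\label{eq:HVMC}
\Box_{\Phi^*\eta}\Phi=0,
\end{equation}
that is, if it is a critical point of the area. The Cauchy data are an embedding $\Phi_0$ into $\{X^0=0\}$ and a future directed timelike vector field $\Phi_1$ along it. The solution is unique up to reparameterization.

Hyperplanes are stable by work of Brendle \cite{Bre} and Lindblad \cite{Lin}. The study of the catenoid began with Krieger and Lindblad \cite{KL}. Donninger, Krieger, Szeftel and Wong \cite{DKSW} proved its codimension one stability under symmetry. The symmetry assumption was removed for $n\ge5$ in \cite{LOS}, for $n=3$ by Oh and Shahshahani \cite{OS}, and for $n=4$ by Tang \cite{Tang}. All three works use modulation.

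\subsection{The Catenoid Solution}
The catenoid $\uC\subset\R^{n+1}$ is the image of $F(s,\omega)=(r(s)\omega,z(s))$, $(s,\omega)\in\R\times\mathbb S^{n-1}$, where
\[
r''=(n-1)r^{1-2n},\qquad z'=r^{1-n},\qquad r(0)=1,\quad r'(0)=z(0)=0 .
\]
Thus $r'^2=1-r^{2-2n}$, the metric is $ds^2+r^2d\omega^2$, and $r\simeq\jap s$, $r'\simeq s/\jap s$. The two ends are the graphs $z=\pm Z(|x|)$ over $x=r\omega$, with
\begin{equation}\label{eq:Z}
Z(r)=S-\tfrac1{n-2}r^{2-n}+O(r^{4-3n}),\qquad 2S=\int_\R r^{1-n}\,ds .
\end{equation}
The unit normal is $\nu=(\nu',-r')$, where $\nu'=(\nu^1,\dots,\nu^n)=r^{1-n}\omega$. The second fundamental form $\II$ is of size $r^{-n}$, and the stability operator is
\[
H=-\Delta-V,\qquad V=|\II|^2=n(n-1)r^{-2n}.
\]
Its kernel is spanned by $\nu^1,\dots,\nu^n$. It has one negative eigenvalue $-\mu^2$, with normalized eigenfunction $\varphi$ (Lemma~\ref{lem:spec}).

Let $\cC=\R\times\uC$. For $a,\ell\in\R^n$ with $|\ell|<1$, let $\gamma=(1-|\ell|^2)^{-1/2}$, and let $A_\ell$ be the dilation of $\R^n$ by $\gamma$ in the direction of $\ell$. The \emph{$(a,\ell)$-frame} is the inertial coordinate system $(t,x,z)$ defined by
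\begin{equation}\label{eq:frame}
X^0=\gamma(t+\ell\cdot x),\qquad X'=A_\ell x+\gamma\ell t+a,\qquad X^{n+1}=z .
\end{equation}
The boosted and translated catenoid $\cC_{a,\ell}$ is the hypersurface that reads $\cC$ in this frame. The \emph{normal graph} of a function $\psi$ on $\cC$ is the image of $(t,F+\psi\nu)$.

\subsection{First Statement of the Main Result}
\begin{theorem}\label{thm:0}
Let $n\ge5$. Consider smooth Cauchy data that agree with those of $\cC$ outside a fixed compact set and are close to them in a Sobolev norm of high order. For a codimension one set of such data, the solution $\cM$ of \eqref{eq:HVMC} exists for all $X^0\ge0$. Moreover, there are $a,\ell\in\R^n$ such that the Euclidean Hausdorff distance between $\cM\cap\{X^0=\tau\}$ and $\cC_{a,\ell}\cap\{X^0=\tau\}$ is $O(\tau^{-2})$.
\end{theorem}

Two comments on the statement are in order.
\begin{itemize}
\item[\bf 1.] Codimension one has the same meaning as in \cite{LOS}: every small perturbation can be corrected in one fixed direction so that the conclusion holds. As there, we do not study the uniqueness or regularity of the correction.
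\item[\bf 2.] The result concerns the future of the initial slice, as does the proof in \cite{LOS}.
\end{itemize}

\subsection{Overall Scheme and Main Difficulties}
The obstacles are the $2n$ non-decaying linear waves $(a+\ell t)\cdot\nu'$, the growing mode, trapping at the neck, and quasilinearity. We deal with them as follows.
\begin{enumerate}
\item \emph{Fixed frame.} We guess $(a,\ell)$ and write $\cM$ as a normal graph over $\cC$ in the $(a,\ell)$-frame. The equation is then $\p_t^2\psi+H\psi=\cF$, where $\cF$ is at least quadratic. The guess enters only through the initial data.
\item \emph{Shooting.} The components of $\psi$ along $\nu'$ and $\varphi$ solve explicit ODEs. After multiplication by the decay rate that we want to prove, the $2n$ neutral directions become repelling, like the unstable one. Brouwer's theorem then selects all $2n+1$ parameters at once.
\item \emph{Linear decay.} For the rest of $\psi$ we prove local decay at any rate slower than $t^{-5/2}$. We allow a loss of derivatives, so a crude resolvent bound handles trapping. The identity $H(\omega^i\p_su)=-\omega^i\p_s\Delta u$, valid for radial $u$, removes the kernel.
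\item \emph{Closing the estimates.} The flat dispersive estimate gives $|\psi|\lesssim t^{-2}$. This is integrable, so a standard energy estimate and interpolation recover the lost derivatives.
\end{enumerate}
There are no modulation equations, moving foliations, $r^p$-weighted estimates, or local energy estimates on a time-dependent background. The price is that the data in the $(a,\ell)$-frame are not compactly supported. Their tail is explicit, and for $n\ge5$ it decays fast enough.

\subsection{Second Statement of the Main Result}
Fix $R\ge2$ and $\zeta_0,\zeta_1\in C_c^\infty(\uC\cap\{r<R\})$ with
\begin{equation}\label{eq:transv}
\jap{\zeta_1+\mu\zeta_0,\varphi}_{L^2}\neq0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge5$ and $0<\kappa\le\frac14$. There are $M_0,\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\psi_0,\psi_1\in C_c^\infty(\uC\cap\{r<R\})$ have $H^{M_0}$ norms at most $1$. Then there are $b\in\R$ and $a,\ell\in\R^n$, with $|b|\le C$ and $|a|+|\ell|\le C\eps$, such that the solution of \eqref{eq:HVMC} with data
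\begin{equation}\label{eq:data}
\Phi_0=\big(0,F+\eps(\psi_0+b\zeta_0)\nu\big),\qquad \Phi_1=\big(1,\eps(\psi_1+b\zeta_1)\nu\big)
\end{equation}
exists for all $X^0\ge0$. In the $(a,\ell)$-frame it is the normal graph of a function $\psi$ with $|\psi|+|\p\psi|\le C\eps$ and
\begin{equation}\label{eq:decay}
|\psi|\le C\eps\,\jap{|t|+r}^{-2}\,\jap{(t-r)_+}^{-\frac12+\kappa}.
\end{equation}
\end{theorem}

The precise form of the theorem in \cite[\S1.9]{LOS} asserts that there are curves $\xi(\sigma)$, $\ell(\sigma)$ with $|\ell|,|\dot\xi|\lesssim\eps$ and $|\dot\ell|,|\dot\xi-\ell|\lesssim\eps\sigma^{-5/2+\kappa}$ for which the solution is a graph $q\mapsto q+\tilde\psi(q)N(q)$ with $\|\tilde\psi\|_{L^\infty(\Sigma_\sigma)}\lesssim\eps\sigma^{-9/4+\kappa}$. The hyperboloidal leaves $\Sigma_\sigma$ and the transversal field $N$ are built from $\xi$ and $\ell$ in \cite[\S1.5]{LOS}.

\begin{corollary}\label{cor:LOS}
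These assertions hold with $\ell(\sigma)\equiv\ell$ and $\xi(\sigma)=a+\ell\sigma$, and with the stronger bound $\|\tilde\psi\|_{L^\infty(\Sigma_\sigma)}\lesssim\eps\sigma^{-5/2+\kappa}$.
\end{corollary}

\begin{remark}
In \cite{LOS} the pair $(\psi_0,\psi_1)$ is also required to lie on a certain hypersurface. We do not need this. The correction there is along the truncated growing mode, which is $(\zeta_0,\zeta_1)=(\tilde\varphi,\mu\tilde\varphi)$ for a cutoff $\tilde\varphi$ of $\varphi$, and satisfies \eqref{eq:transv}. It is printed there as $(\tilde\varphi,-\mu\tilde\varphi)$. That is its form in the first order variables of \cite{LOS}, whose momentum is $-\p_t\psi$ to leading order, and we read the statement accordingly.
\end{remark}

\subsection{Further Discussions}
The ingredients have precedents, and the contribution of this paper is to show that together they suffice.

\subsubsection{Choice of the final state}
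Linearizing around the final state, whose parameters are among the unknowns, is central to the work of Schlag \cite{Sch} and of Hintz and Vasy \cite{HV}. See also Hintz \cite{Hin} for nonlinear waves with bound states at zero energy. Our exit time argument is Wa\.zewski's principle, in the form used by C\^ote, Martel and Merle \cite{CMM}.

\subsubsection{Linear theory}
The identity in item (3) above is a Darboux transform. Such a transform was used for the catenoid in \cite{OS}, to prove a Morawetz estimate for $n=3$. Deducing decay from regularity of the resolvent goes back to Jensen and Kato \cite{JK}; see \cite{BH} for waves. Formula \eqref{eq:Rprime} is a differentiated version of an identity of Vodev \cite{Vod}. The multiplier in Lemma~\ref{lem:LAP} is of Morawetz type, as in \cite{LOS}.

\subsubsection{Loss of derivatives}
Combining a high order energy bound with a low order decay estimate is the method of Shatah \cite{Sha} and of Klainerman and Ponce \cite{KP}. For a related treatment of quasilinear waves with trapping, based on estimates for the stationary background, see \cite{DHRT}.

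\subsection{Outline of the Paper}
Section~\ref{sec:prelim} sets up the equation and the data. Section~\ref{sec:boot} states two bootstrap propositions and deduces the theorems. The first proposition is proved in Section~\ref{sec:param}. Section~\ref{sec:LED} contains the linear theory, and Section~\ref{sec:ext} proves the second proposition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}
We write $\nabla$ for the spatial covariant derivative, $\p=(\p_t,\nabla)$, and $\|\cdot\|$ for the spatial $L^2$ norm. In weights on $\R^n$, $r$ stands for $\jap x$. We set
\[
\beta=\tfrac52-\tfrac\kappa2,\qquad \theta=\tfrac12-\kappa,\qquad \delta=\tfrac\kappa{10}.
\]
The remaining constants are chosen in this order: an integer $k\ge n+1$ (Lemma~\ref{lem:loc}), a large even integer $M$ (Lemma~\ref{lem:nonlin}), $M_0=M+n+5$, a constant $K$ (Section~\ref{sec:boot}), and $\eps_0$. Implicit constants may depend on those that precede $\eps_0$, but not on $\eps$ or on time.

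The notation $u=\cO(Ar^\alpha)$ means $|\nabla^iu|\lesssim Ar^{\alpha-i}$ for $i\le M+2$. On $\uC$ and on $\R^n$ we use the norms
\[
\|u\|_{j,\alpha}=\sum_{i\le k+j}\big\|r^{\alpha-(j-i)_+}\nabla^iu\big\|,\qquad j=0,1,2 .
\]
Multiplication by an $\cO(1)$ function is bounded in these norms. Since $n\ge5$, integration along rays gives Hardy's inequality
\begin{equation}\label{eq:Hardy}
\|r^{\alpha-1}u\|\lesssim\|r^\alpha\nabla u\|,\qquad\alpha\ge-1,
\end{equation}
for $u$ vanishing at infinity. In particular $\|u\|_{j,0}\simeq\|\nabla^ju\|_{H^k}$.

Let $\Pi$ be the projection onto spherical harmonics of degree one. It is a weighted average of rotations, so it is bounded in all these norms and preserves the $\cO$ classes. Let $\Pc$ be the orthogonal projection away from $\nu^1,\dots,\nu^n,\varphi$. Since $r\nu^i\in L^2$, it is defined whenever $u/r\in L^2$.

\subsection{The Stability Operator}
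Let $m=\frac{n-1}2\ge2$. If $Y$ is a spherical harmonic of degree $j$ and $u=u(s)$, then
\begin{equation}\label{eq:1D}
H(r^{-m}uY)=r^{-m}(-u''+Uu)Y,\qquad U=c\,r^{-2}+d\,r^{-2n},
\end{equation}
with $c=(m+j)(m+j-1)\ge2$ and $d=m(m+1)-n(n-1)$. The same formula holds for $-\Delta$ with $d=m(m+1)$. As $U=cs^{-2}+O(|s|^{-3})$, at each end the equation $u''=Uu$ has a basis of solutions asymptotic to $|s|^{m+j}$ and $|s|^{1-m-j}$. Hence
\begin{equation}\label{eq:nores}
u''=Uu\ \text{ and }\ \jap s^{-3/2}u\in L^2(\R)\quad\Longrightarrow\quad u\in L^2(\R).
\end{equation}
Also, $(n-1)(r'/r)'=V-(n-1)r^{-2}$. Differentiating $\Delta u=u''+(n-1)\frac{r'}{r}u'$ therefore gives
\begin{equation}\label{eq:Darboux}
H(\omega^i\p_su)=-\omega^i\p_s\Delta u\qquad\text{for radial }u .
\end{equation}

The next lemma is known; see \cite{TZ} for the index.

\begin{lemma}\label{lem:spec}
The kernel of $H$ in $L^2$ is spanned by $\nu^1,\dots,\nu^n$. The negative spectrum is one simple eigenvalue $-\mu^2$. Its eigenfunction $\varphi$ is radial and decays exponentially with its derivatives.
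\end{lemma}

\begin{proof}
In degree one, $r^{1-n}$ is a positive zero energy solution, by \eqref{eq:Darboux} with $u=z$. So $H\ge0$ there, and the kernel is as stated. In higher degrees the operator is strictly larger.

In degree zero, vertical translation and dilation give the zero energy solutions $r'$ and $F\cdot\nu$. They tend to $\pm1$ and $-S$ as $s\to\pm\infty$, so no nonzero combination decays at both ends. Since $r'$ vanishes only at $s=0$, the quadratic form of $H$ is nonnegative on radial functions that vanish at $s=0$. Thus there is at most one negative eigenvalue. There is one, because $\jap{Hr^{1-n},r^{1-n}}=-(n-1)\|r^{-n}\|^2$. The decay of $\varphi$ follows from \eqref{eq:1D}.
\end{proof}

\subsection{The Equation and Local Existence}
With $B=\psi\II$ and $P=(P_0,P')=\p\psi$, the area density of a normal graph is
\[
\mathcal L(B,P)=\det(1-B)\sqrt{1-P_0^2+|(1-B)^{-1}P'|^2}.
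\]
The Euler--Lagrange equation is $\mathcal L_{PP}\cdot\p^2\psi+\mathcal L_{PB}\cdot\p(\psi\II)=\mathcal L_B\cdot\II$. Use that $\mathcal L$ is even in $P$ and $\operatorname{tr}\II=0$, and divide by the coefficient of $\p_t^2\psi$. This gives
\begin{equation}\label{eq:psi}
\p_t^2\psi+H\psi=\cF:=h^{ij}\nabla_i\nabla_j\psi+h^i\nabla_i\p_t\psi+h^0,
\end{equation}
where
\[
h^{ij},h^i=O(|B|+|P|^2),\qquad h^0=O(|P|)\cdot\p(\psi\II)+O(|B|^2+|P|^2)\cdot\II .
\]
Here each $O(\cdot)$ is a smooth function of $(B,P)$. Put $D=\sum_{i=0}^{k+3}|\p^i\psi|$ and $\dot D=\sum_{i=1}^{k+3}|\p^i\psi|$. When $D$ is small,
\begin{equation}\label{eq:Fpt}
|\nabla^i\cF|\lesssim r^{-n}D^2+\dot D^3,\qquad i\le k+1 .
\end{equation}

We use the standard local theory of quasilinear wave equations \cite{HKM,Hor}. Data in $H^{M+1}\times H^M$ with $\|\p\psi(0)\|_{H^M}$ small give a unique solution of \eqref{eq:psi} on $|t|\le1$, and $\|\p\psi(t)\|_{H^M}\lesssim\|\p\psi(0)\|_{H^M}$. The solution depends continuously on the data and keeps any higher regularity. The speed of propagation is at most $2$.

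\subsection{The Data in the New Frame}
Let $p=(a,\ell,\eps b)\in\R^{2n+1}$ with $|p|\lesssim\eps$. The solution with data \eqref{eq:data} exists for $|X^0|\le1$ and is $O(\eps)$-close to $\cC$ in $C^{M+4}$. By finite speed of propagation we may extend it by $\cC$ to the region $|X'|\ge R+2|X^0|$. We now view it in the $(a,\ell)$-frame. Let $\Omega=\{r\ge2R+3|t|\}$.

\begin{lemma}\label{lem:data}
Over $\{|t|\le\frac12\}\cup\Omega$, the solution is the normal graph of a function $\psi$ with
\begin{equation}\label{eq:far}
|\p^i\psi|\lesssim\eps r^{2-n-i},\qquad i\le M+3 .
\end{equation}
Its data $(f,g)=(\psi,\p_t\psi)|_{t=0}$ depend continuously on $p$ in $H^{M+1}\times H^M$ and satisfy
\begin{align}
f&=\eps(\psi_0+b\zeta_0)-a\cdot\nu'+O(\eps^2r^{2-n}),&
g&=\eps(\psi_1+b\zeta_1)-\ell\cdot\nu'+O(\eps^2r^{1-n}),\label{eq:lin}\\
f&=\cO(\eps r^{2-n}),\quad \Pi f=\cO(\eps r^{1-n}),&
g&=\cO(\eps r^{1-n}),\quad \Pi g=e\cdot\nu'+\cO(\eps r^{-n}),\label{eq:tail}
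\end{align}
for some $e\in\R^n$ with $|e|\lesssim\eps$.
\end{lemma}

\begin{proof}
To first order in $(a,\ell)$, the change of frame displaces $\cC$ by a vector with normal component $-(a+\ell t)\cdot\nu'$. Over the compact set $\{|t|\le\frac12,\ r\le3R\}$, the implicit function theorem therefore gives $\psi$. It equals the old graph function minus $(a+\ell t)\cdot\nu'$, up to $O(\eps^2)$ in $C^{M+3}$.

Over $\Omega$ the solution is the original catenoid. On the upper end $\psi$ is thus determined by
\[
Z(r)-r'\psi=Z\big(|A_\ell(x+\psi\nu')+\gamma\ell t+a|\big).
\]
By reflection symmetry, $\psi$ is the same function of $(t,x)$ on the lower end. The implicit function theorem shows that $\psi$ is smooth in $(a,\ell)$ and that
\[
\psi=Z(r)-Z(|A_\ell x+\gamma\ell t+a|)+O(\eps r^{4-3n}).
\]
The error gains a factor $r^{-1}$ under each derivative $\p$. This gives \eqref{eq:far} and the continuity in $p$, and Taylor's formula in $(a,\ell)$ gives \eqref{eq:lin}. By \eqref{eq:Z},
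\[
f=\tfrac1{n-2}\big(|A_\ell\omega|^{2-n}-1\big)r^{2-n}+\cO(\eps r^{1-n}),\qquad
g=-\gamma\frac{\ell\cdot A_\ell\omega}{|A_\ell\omega|^{n}}\,r^{1-n}+\cO(\eps r^{-n}).
\]
The leading term of $f$ is even in $\omega$, so $\Pi$ annihilates it. The projection $\Pi$ of the leading term of $g$ has the form $e\cdot\nu'$.
\end{proof}

From now on $\psi$ is the forward solution of \eqref{eq:psi} with data $(f,g)$. As long as it remains small, finite speed of propagation shows that \eqref{eq:far} holds in $\Omega$.

\section{Main Bootstrap Argument and the Proof of Theorem~\ref{thm:main}}\label{sec:boot}

Define $y=\jap{\psi,\nu'}\in\R^n$ and $q_\pm=\jap{\p_t\psi\pm\mu\psi,\varphi}$. By \eqref{eq:psi},
\begin{equation}\label{eq:ODE}
\ddot y=\jap{\cF,\nu'},\qquad \dot q_\pm=\pm\mu q_\pm+\jap{\cF,\varphi}.
\end{equation}
Set
\begin{align*}
\Theta(t)&=\big((1+t)^\beta y,\ (1+t)^{\beta+1}\dot y,\ (1+t)^\beta q_+\big)\in\R^{2n+1},\\
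\cN(t)&=\|\p\psi\|_{H^M}+\jap t^2\|\psi\|_{L^\infty}+\jap t^\beta\|r^{-9/2}\psi\| .
\end{align*}
By \eqref{eq:lin},
\begin{equation}\label{eq:Theta0}
\Theta(0)=\mathsf Lp+\eps\Theta_0+O(\eps^2),
\end{equation}
where $\Theta_0$ is linear in $(\psi_0,\psi_1)$ and
\[
\mathsf L(a,\ell,b')=\big(-\|\nu^1\|^2a+b'\jap{\zeta_0,\nu'},\ -\|\nu^1\|^2\ell+b'\jap{\zeta_1,\nu'},\ b'\jap{\zeta_1+\mu\zeta_0,\varphi}\big).
\]
The map $\mathsf L$ is invertible by \eqref{eq:transv}. Fix $K$ with $|\Theta_0|\le K-1$ for all admissible $(\psi_0,\psi_1)$. We consider parameters $p$ in the closed ellipsoid $\mathcal B=\{|\mathsf Lp|\le3K\eps\}$.

The bootstrap assumptions on an interval $[0,T]$ are
\begin{equation}\label{eq:boot}
\cN(t)\le\eps^{3/4},\qquad|\Theta(t)|\le K\eps .
\end{equation}

\begin{proposition}\label{prop:param}
Assume \eqref{eq:boot}. Then $\|r^{-9/2}(1-\Pc)\psi\|\lesssim\eps\jap t^{-\beta}$ on $[0,T]$. Moreover, $\frac d{dt}|\Theta|^2>0$ at every $t\in[0,T]$ where $|\Theta|=K\eps$.
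\end{proposition}

\begin{proposition}\label{prop:psi}
Assume \eqref{eq:boot}. Then $\cN(t)\lesssim\eps$ and $|\psi|\lesssim\eps\jap t^{-2}\jap{(t-r)_+}^{-\theta}$ on $[0,T]$.
\end{proposition}

Granting these propositions, we prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\in\mathcal B$, let $T(p)$ be the supremum of the $T\ge0$ such that $\psi$ exists and $|\Theta|<K\eps$ on $[0,T)$. In particular $T(p)=0$ if $|\Theta(0)|\ge K\eps$. Since $\cN(0)\lesssim\eps$, Proposition~\ref{prop:psi} and continuity give $\cN\lesssim\eps$ on $[0,T(p))$. If $T(p)$ is finite, the solution therefore extends past $T(p)$, and $|\Theta(T(p))|\ge K\eps$.

\emph{Step 1: choice of $p$.} Suppose that $T(p)<\infty$ for all $p\in\mathcal B$. We have $|\Theta|<K\eps$ before $T(p)$. By Proposition~\ref{prop:param}, $|\Theta|>K\eps$ immediately after $T(p)$. With continuous dependence on the data, this shows that $T(p)$ is continuous. Hence
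\[
p\mapsto\Theta(T(p))/|\Theta(T(p))|
\]
is a continuous map $\mathcal B\to\mathbb S^{2n}$. On $\p\mathcal B$, \eqref{eq:Theta0} gives $|\Theta(0)-\mathsf Lp|\le K\eps=\frac13|\mathsf Lp|$. So $T(p)=0$ there, and the map is homotopic on $\p\mathcal B$ to $\mathsf Lp/|\mathsf Lp|$. The latter has degree $\pm1$ and cannot extend to $\mathcal B$. This contradiction shows that $T(p)=\infty$ for some $p$.

\emph{Step 2: return to the original frame.} For this $p$, the solution is a normal graph over $\{t\ge0\}$. The wedge between $\{X^0=0\}$ and $\{t=0\}$ lies in $\{|t|\le|\ell|r\}$, which is covered by Lemma~\ref{lem:data}. So $\cM$ is defined for all $X^0\ge0$. Proposition~\ref{prop:psi} and \eqref{eq:far} give \eqref{eq:decay} and the bound on $\p\psi$.

Finally, extend $\Phi_1$ to a bounded smooth vector field tangent to $\cM$ whose $X^0$ component is $1$. Its flow gives a parameterization $\Phi$ of $\cM$ by $[0,\infty)\times\uC$ with data \eqref{eq:data}.
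\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
Data close to those of $\cC$ are normal graph data, after reparameterizing $\Phi_0$ and changing $\Phi_1$ within the tangent space that they span. So Theorem~\ref{thm:main} applies. By \eqref{eq:frame}, $X^0\lesssim|t|+r$ on $\cC_{a,\ell}$. Thus \eqref{eq:decay} gives $|\psi|\lesssim\eps\jap{X^0}^{-2}$. Both hypersurfaces are uniformly transversal to the level sets of $X^0$, and the bound on the distance follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LOS}]
For these curves $\dot\ell=\dot\xi-\ell=0$, and the profile of \cite[\S1.5]{LOS} is $\cC_{a,\ell}$. The function $\sigma$ defined there is a smoothed minimum of $X^0$ and $\gamma(t-\jap r+R')$, for a fixed constant $R'$. Hence $t-r\ge\sigma/\gamma-C$ on $\Sigma_\sigma$. The field $N$ and its derivatives are bounded, and its normal component is $1$. Since $\psi$ is small in $C^1$, the implicit function theorem writes $\cM$ as a graph in the direction $N$. Moreover, $|\tilde\psi(q)|$ is bounded by a constant times the supremum of $|\psi|$ within unit distance of $q$. Now apply \eqref{eq:decay}.
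\end{proof}

\section{Parameter Control}\label{sec:param}

We first estimate the nonlinearity.

\begin{lemma}\label{lem:nonlin}
Assume \eqref{eq:boot}, with $M$ large enough. Then on $[0,T]$, for $0\le\alpha\le\beta$,
\begin{gather}
\|D\|_{L^\infty}\lesssim\eps^{3/4}\jap t^{-2+\delta},\label{eq:Dinf}\\
\|r^{-9/2}D\|\lesssim\jap t^{-\beta+\delta}\sup_{\tau\in[0,T]}\big(\|\p\psi(\tau)\|_{H^M}+\jap\tau^\beta\|r^{-9/2}\psi(\tau)\|\big),\label{eq:Dloc}\\
\|r^\alpha\cF\|_{H^{k+1}}\lesssim\eps^{3/2}\jap t^{\alpha-4+2\delta},\qquad
\|r^\theta\cF\|_{W^{k,1}}\lesssim\eps^{3/2}\jap t^{\theta-2+\delta},\label{eq:F}\\
\|r^{1-n}\cF\|_{L^1}\lesssim\eps^{3/2}\jap t^{-\beta-2}.\label{eq:Fmode}
\end{gather}
\end{lemma}

\begin{proof}
Use \eqref{eq:psi} to eliminate repeated time derivatives. With \eqref{eq:Hardy} and Sobolev embedding, this bounds the $L^2$ and $L^\infty$ norms of $\psi/r$ and of $\p^i\psi$, $1\le i\le M/2$, by $\|\p\psi\|_{H^M}$. This proves \eqref{eq:Dinf} and \eqref{eq:Dloc} for $t\le1$.

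For $t\ge1$ we interpolate on the slab $[t-1,t]\times\uC$. For \eqref{eq:Dinf}, interpolate $\psi$ between $L^\infty$ and $C^{M/2}$. For \eqref{eq:Dloc}, interpolate $r^{-9/2}\psi$ between $L^2$ and $H^{M/2}$ to bound it in $H^{k+4}$, and take the trace at time $t$. The loss in the decay exponent is at most $\frac52\cdot\frac{k+4}{M/2}$, and we choose $M$ so that this is at most $\delta$.

By \eqref{eq:Fpt},
\[
\|\cF\|_{H^{k+1}}\lesssim\|D\|_{L^\infty}^2\big(\|r^{-n}\|+\|\dot D\|\big),\qquad
\|\cF\|_{W^{k,1}}\lesssim\|D\|_{L^\infty}\big(\|r^{1-n}\|\,\|D/r\|+\|\dot D\|^2\big).
\]
Outside $\Omega$ we have $r\lesssim\jap t$, so these bounds give \eqref{eq:F} there. In $\Omega$, \eqref{eq:far} gives $|\nabla^i\cF|\lesssim\eps^2r^{4-3n}$, which is more than enough.

Finally, $r^{1-n}\in L^{4/3}$ and $r^{1-2n}\le r^{-9}$, so
\[
\|r^{1-n}\cF\|_{L^1}\lesssim\|r^{-9/2}D\|^2+\|\dot D\|_{L^\infty}^{5/2}\|\dot D\|^{1/2}
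\lesssim\eps^{3/2}\big(\jap t^{-2\beta+2\delta}+\jap t^{-5+\frac52\delta}\big).
\]
This implies \eqref{eq:Fmode}, because $2+2\delta\le\beta\le3-\frac52\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
By \eqref{eq:Fmode}, the forcing terms in \eqref{eq:ODE} are $O(\eps^{3/2}\jap t^{-\beta-2})$. Integrating the equation for $q_-$ gives $|q_-|\lesssim\eps\jap t^{-\beta}$. The bound on $\Theta$ gives the same estimate for $y$ and $q_+$. This proves the first claim. Writing $\Theta=(\Theta_1,\Theta_2,\Theta_3)$, we also have
\begin{align*}
\frac{1+t}2\frac d{dt}|\Theta|^2&=\beta|\Theta_1|^2+\Theta_1\cdot\Theta_2+(\beta+1)|\Theta_2|^2+\big(\beta+\mu(1+t)\big)\Theta_3^2+O(\eps^{3/2}|\Theta|)\\
&\ge|\Theta|^2-C\eps^{3/2}|\Theta| .
\end{align*}
The last expression is positive when $|\Theta|=K\eps$.
\end{proof}

\section{Local Energy Decay}\label{sec:LED}

This section is linear and independent of the bootstrap. Its goal is the following estimate.

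\begin{proposition}\label{prop:LED}
Let $0\le\alpha<\frac52$, and let $\phi$ solve $\p_t^2\phi+H\phi=0$ with data $(f,g)$. Then for $t\ge0$,
\[
\|r^{-9/2}\Pc\phi(t)\|\lesssim\jap t^{-\alpha}\big(\|f\|_{2,\alpha}+\|g\|_{1,\alpha}+\|\Pi f\|_{1,\alpha}+\|\Pi g\|_{0,\alpha}\big).
\]
\end{proposition}

We will reduce it to two operators without kernel. Throughout Sections~\ref{sec:res} and~\ref{sec:time}, $L$ denotes either
\begin{enumerate}
\item[(i)] $H$, acting on functions $u$ with $\Pi u=0$, or
\item[(ii)] $-\Delta$, acting on radial functions. In this case we set $\Pc=1$.
\end{enumerate}

\subsection{Estimates on Minkowski Space}
Let $E(t)$ be the convolution kernel of $\sin(t|\nabla|)/|\nabla|$ on $\R^n$. It is supported in $|x|\le t$, and
\begin{equation}\label{eq:E}
E(t,x)=c_n(t^2-|x|^2)^{-\frac{n-1}2}\quad\text{for }|x|<t,\qquad c_n=0\ \text{ for odd }n;
\end{equation}
see \cite[\S6.2]{Hor}. In particular $|\p^iE|\lesssim t^{1-n-i}$ for $|x|\le\frac34t$.

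\begin{lemma}\label{lem:flat}
Let $v$ be the free wave on $\R^n$ with data $(f,g)$, and let $0\le\alpha<\frac52$.
\begin{enumerate}
\item[(a)] $\|v(t)\|_{2,-\alpha}\lesssim\jap t^{-\alpha}(\|f\|_{2,\alpha}+\|g\|_{1,\alpha})$.
\item[(b)] If $f=0$, and $g$ is smooth and equals $|x|^{2-n}$ for large $|x|$, then $\|v(t)\|_{2,-\alpha}\lesssim_g\jap t^{-\alpha}$.
\item[(c)] If $f=0$, then $\|r^{-4}v(t)\|\lesssim\jap t^{-4}\|r^4g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\alpha=0$ this is conservation of the energies of $\nabla^iv$, $1\le i\le k+1$, together with \eqref{eq:Hardy}. For $\alpha>0$ we may assume that $t\ge1$ and that the norm of the data is $1$. Split the data by a cutoff at scale $t$ into parts supported in $|x|\ge t/4$ and in $|x|\le t/2$. The case $\alpha=0$ handles the first part everywhere, and the second part in $|x|\ge t/4$.

By Cauchy--Schwarz, the second part has $\|f\|_{L^1}\lesssim t^{\frac n2+2-\alpha}$ and $\|g\|_{L^1}\lesssim t^{\frac n2+1-\alpha}$. So \eqref{eq:E} gives $|\nabla^iv|\lesssim t^{2-\frac n2-\alpha-i}$ in $|x|\le t/4$. Since $n>4$, the norm $\|v\|_{2,0}$ over this ball is $O(t^{-\alpha})$.

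(b) We have $\|g\|_{1,1}<\infty$. So (a) covers $\alpha\le1$, covers the region $|x|\ge t/4$ for all $\alpha$, and shows that $v(t)\to0$ locally. Let $\alpha>1$, $t$ large, and $|x|\le t/4$. Since $\p_t^2v=E(t)*\Delta g$ and $\Delta g$ has compact support,
\[
v(t,x)=\int_t^\infty(\tau-t)\,(E(\tau)*\Delta g)(x)\,d\tau .
\]
This vanishes if $n=5$. If $n\ge6$, it gives $|\nabla^iv|\lesssim t^{3-n-i}\lesssim t^{-3}r^{6-n-i}$. The claim follows because $r^{4-n-\alpha}\in L^2$.

(c) By Hardy's inequality, $|\nabla|^{-1}r^{-1}$ and its adjoint are bounded on $L^2$. This handles $t\le1$. It also handles the parts of the operator $r^{-4}E(t)*r^{-4}$ in which either variable has size at least $t/4$. The remaining part has Hilbert--Schmidt norm at most $Ct^{1-n}\int_{|x|\le t}r^{-8}dx\lesssim t^{-4}$.
\end{proof}

\subsection{Resolvent Estimates}\label{sec:res}
Let $\eta_0=\frac12\min(1,\mu)$. For $0<|\im\lambda|\le\eta_0$, let $\cR(\lambda)=(L-\lambda^2)^{-1}$. It is even in $\lambda$, so in proofs we take $\im\lambda>0$.

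\begin{lemma}\label{lem:LAP}
$\|r^{-3/2}\cR(\lambda)r^{-3/2}\|_{L^2\to L^2}\lesssim\jap\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:1D}, it suffices to consider $u\in H^2(\R)$ with $-u''+Uu-\lambda^2u=h$, and to prove $\|\jap s^{-3/2}u\|\lesssim\jap\lambda\|\jap s^{3/2}h\|$ uniformly in the admissible values of $c$.

\emph{Step 1: a multiplier estimate.} Pairing the equation with $\bar u$ gives
\[
|\im\lambda^2|\,\|u\|^2\le\int|hu|,\qquad\|u'\|^2\lesssim\jap\lambda^2\|u\|^2+\int|hu| .
\]
Hence $|\im\lambda^2|\,\|u\|\|u'\|\lesssim\jap\lambda\int|hu|$. Next let $w=s/\jap s$, pair the equation with $2w\bar u'+w'\bar u$, and take real parts:
\[
\int2w'|u'|^2-\big(wU'+\tfrac12w'''\big)|u|^2\le\int|h|\big(2|u'|+|u|\big)+2|\im\lambda^2|\,\|u\|\|u'\| .
\]
We have $w'=\jap s^{-3}$ and $-wU'-\frac12w'''\ge(c_1cs^2-C)\jap s^{-5}$, with $c_1>0$ and $C$ independent of $c\ge2$. So for some fixed $s_0$, Cauchy--Schwarz gives
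\begin{equation}\label{eq:virial}
Q:=\int\frac{|u'|^2+|u|^2}{\jap s^3}+\frac{cs^2|u|^2}{\jap s^5}\ \lesssim\ \jap\lambda^2\|\jap s^{3/2}h\|^2+\int_{|s|\le s_0}|u|^2 .
\end{equation}

\emph{Step 2: large $c$.} Since $\sup_{|s|\le1}|u|^2\lesssim Q$, splitting the last integral at $|s|=c^{-1/3}$ bounds it by $Cc^{-1/3}Q$. It is absorbed for large $c$. This leaves finitely many $c$, and we fix one.

\emph{Step 3: small $\lambda$.} Suppose the estimate fails along a sequence $\lambda_i\to0$. By \eqref{eq:virial}, we may normalize so that $\int_{|s|\le s_0}|u_i|^2=1$, $\|\jap s^{3/2}h_i\|\to0$, and $Q$ is bounded. A subsequence converges locally uniformly to a nonzero solution of $u''=Uu$ with $\jap s^{-3/2}u\in L^2$. By \eqref{eq:nores}, $u\in L^2$. This is impossible, by Lemma~\ref{lem:spec} in case (i) and because $U>0$ in case (ii). So the estimate holds for $|\lambda|\le\lambda_0$, for some $\lambda_0>0$.

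\emph{Step 4: $|\lambda|\ge\lambda_0$.} As $U\in L^1$, Volterra iteration gives the Jost solutions $e_\pm$, with $e^{\mp i\lambda s}e_\pm\to1$ as $s\to\pm\infty$; see \cite{DT}. For $|\lambda|\ge\lambda_0$ and $0\le\im\lambda\le\eta_0$, they are continuous in $\lambda$, the functions $e^{\mp i\lambda s}e_\pm$ are uniformly bounded on $\R$, and the Wronskian is $2i\lambda+O(1)$.

The Wronskian does not vanish. A nonreal zero would make $\lambda^2$ an eigenvalue, which is excluded by $\eta_0<\mu$. At a real zero, the constant $\im(\bar e_+e_+')$ would have opposite signs at the two ends. Hence the Green's function is uniformly bounded, and $\|u\|_{L^\infty}\lesssim\|h\|_{L^1}$.
\end{proof}

We next compare $L$ with the flat Laplacian $\Delta_0$ on two copies of $\R^n$, one for each end. On the ends the volume form is $\varrho\,dx$, where $\varrho=1/|r'|=1+\cO(r^{2-2n})$. Let $\chi(r)$ be a cutoff equal to $0$ for $r\le2$ and to $1$ for $r\ge3$. For $v=(v_+,v_-)$, define $Jv=\chi\varrho^{-1/2}v_\pm$ on the end $\pm s>0$. Then
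\[
JJ^*=\chi^2,\qquad W:=LJ+J\Delta_0=\sum_{i\le2}\cO(r^{i-2n})\nabla^i .
\]
These operators commute with rotations, so they respect the restrictions in (i) and (ii). Since $n\ge5$,
\begin{equation}\label{eq:W}
\|Wv\|_{0,4}\lesssim\|v\|_{2,-4},\qquad\|r^4W^*u\|\lesssim\|r^{-4}u\|_{H^2}.
\end{equation}

\begin{lemma}\label{lem:deriv}
There is $C_1$ such that $\|r^{-4}\p_\lambda^i\cR(\lambda)r^{-4}\|_{L^2\to H^2}$ is $O(\jap\lambda^{C_1})$ for $i\le2$, and $O\big(\jap\lambda^{C_1}\log\frac1{|\im\lambda|}\big)$ for $i=3$.
\end{lemma}

\begin{proof}
Let $\cR_0=(-\Delta_0-\lambda^2)^{-1}=\int_0^\infty e^{i\lambda t}E(t)*\,dt$. By Lemma~\ref{lem:flat}(c), the norm of $r^{-4}\p_\lambda^i\cR_0r^{-4}$ on $L^2$ is $O(1)$ for $i\le2$, and $O(\log\frac1{\im\lambda})$ for $i=3$.

The definition of $W$ gives $\cR J=(J-\cR W)\cR_0$ and $J^*\cR=\cR_0(J^*-W^*\cR)$. Insert $1=(1-\chi^2)+JJ^*$ between the two factors in $\p_\lambda\cR=2\lambda\cR^2$. We obtain
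\begin{equation}\label{eq:Rprime}
\p_\lambda\cR=2\lambda\,\cR(1-\chi^2)\cR+(J-\cR W)\,\p_\lambda\cR_0\,(J^*-W^*\cR).
\end{equation}

We argue by induction on $i$. It is enough to prove the bound from $L^2$ to $L^2$. Indeed, the $H^2$ bound then follows from the $\lambda$-derivatives of $(L-\lambda^2)\cR=1$ and the elliptic estimate $\|r^{-4}u\|_{H^2}\lesssim\|r^{-4}Lu\|+\|r^{-4}u\|$.

The case $i=0$ is Lemma~\ref{lem:LAP}. Suppose the claim holds up to order $i\le2$. By \eqref{eq:W}, the derivatives of $J^*-W^*\cR$ up to order $i$ are polynomially bounded on $r^{-4}L^2$. By duality, those of $J-\cR W$ are polynomially bounded on $r^4L^2$. Also, $1-\chi^2$ has compact support. Differentiating \eqref{eq:Rprime} $i$ times now gives the claim at order $i+1$. The logarithm comes only from the one term that contains $\p_\lambda^3\cR_0$.
\end{proof}

\subsection{Decay in the Absence of a Kernel}\label{sec:time}
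In this subsection $\phi$ solves $\p_t^2\phi+L\phi=0$ with data $(f,g)$.

\begin{lemma}\label{lem:loc}
If $k$ is large enough, then $\|r^{-4}\Pc\phi(t)\|_{H^2}\lesssim\jap t^{-11/4}(\|f\|_{0,4}+\|g\|_{0,4})$.
\end{lemma}

\begin{proof}
Fix an integer $k_0>C_1+2$ and take $k\ge2k_0$. For $0<\eta\le\eta_0$, let $\Gamma$ be the positively oriented boundary of the strip $|\im\lambda|<\eta$. Then
\[
\Pc\phi(t)=-\frac1{2\pi i}\int_\Gamma\cR(\lambda)(1+L)^{k_0}\big(\lambda\cos(t\lambda)f+\sin(t\lambda)g\big)\frac{d\lambda}{(1+\lambda^2)^{k_0}} .
\]
To check this, use the spectral theorem to replace $L$ by a number $E$. For $E\ge0$ the formula is the residue theorem at $\lambda=\pm\sqrt E$. For $E=-\mu^2$ there is no pole in the strip, and the integral vanishes.

Take $\eta=\eta_0/\jap t$, so that $\cos(t\lambda)$ and $\sin(t\lambda)$ are bounded on $\Gamma$. For $t\le2$, apply Lemma~\ref{lem:deriv} directly. For $t\ge2$, first integrate by parts three times. This gives the rate $t^{-3}\log t$.
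\end{proof}

\begin{lemma}\label{lem:gen}
For $0\le\alpha<\frac52$,
\[
\|r^{-9/2}\Pc\phi(t)\|_{H^1}\lesssim\jap t^{-\alpha}(\|f\|_{2,\alpha}+\|g\|_{1,\alpha}).
\]
In case (ii), the left side is also $O(\jap t^{-\alpha})$ for the data $(0,\tilde z-z)$, where $\tilde z(s)$ is a fixed smooth function equal to $\pm S$ for $\pm s\ge1$.
\end{lemma}

\begin{proof}
Normalize the norm of the data to be $1$, and let $v$ be the free wave with data $(J^*f,J^*g)$. By Lemma~\ref{lem:flat}(a), $\|v(t)\|_{2,-\alpha}\lesssim\jap t^{-\alpha}$. The same bound holds for the data $(0,\tilde z-z)$ by Lemma~\ref{lem:flat}(a) and (b), since
\[
J^*(\tilde z-z)=\pm\tfrac1{n-2}|x|^{2-n}+\cO(r^{4-3n})\qquad\text{for large }|x| .
\]
As $\alpha+2\le\frac92$ and $\varphi$ decays exponentially, $\Pc Jv$ obeys the required estimate.

The difference $\phi-Jv$ has the compactly supported data $(1-\chi^2)(f,g)$, and it solves the equation with source $-Wv$. By Lemma~\ref{lem:loc}, \eqref{eq:W} and Duhamel's formula,
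\[
\|r^{-4}\Pc(\phi-Jv)(t)\|_{H^2}\lesssim\jap t^{-11/4}+\int_0^t\jap{t-\tau}^{-11/4}\jap\tau^{-\alpha}\,d\tau\lesssim\jap t^{-\alpha}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:LED}}
Lemma~\ref{lem:gen} in case (i) handles $(1-\Pi)\phi$. It remains to treat data of the form $f=f_1(s)\omega^i$, $g=g_1(s)\omega^i$. The volume form is $r^{n-1}ds\,d\omega$ and $\nu^i=z'\omega^i$, so
\[
\Pc f=(f_1-c_fz')\omega^i,\qquad c_f=\frac1{2S}\int_\R f_1\,ds,\qquad|c_f|\lesssim\|f/r\|,
\]
and similarly for $g$. Define the radial functions
\[
f_2=\int_{-\infty}^s(f_1-c_fz'),\qquad g_2=\int_{-\infty}^s(g_1-c_g\tilde z').
\]
Both vanish at both ends. Since $\|z'\|_{1,\alpha}<\infty$ and $\tilde z'$ has compact support, \eqref{eq:Hardy} gives
\[
\|f_2\|_{2,\alpha}\lesssim\|f\|_{1,\alpha},\qquad\|g_2\|_{1,\alpha}\lesssim\|g\|_{0,\alpha}.
\]
Let $u$ be the radial solution of $\p_t^2u-\Delta u=0$ with data $\big(f_2,\ g_2+c_g(\tilde z-z)\big)$. By \eqref{eq:Darboux}, $\omega^i\p_su$ solves the same equation as $\phi$, and its data are $(\Pc f,\Pc g)$. Hence $\Pc\phi=\omega^i\p_su$. Lemma~\ref{lem:gen} in case (ii) completes the proof.\qed

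\section{Exterior}\label{sec:ext}

We now prove a pointwise estimate for the two ends and close the bootstrap.

\subsection{A Pointwise Estimate on Minkowski Space}
Let $\varpi(t,x)=\jap t^{-2}\jap{(t-|x|)_+}^{-\theta}$.

\begin{lemma}\label{lem:pt}
Let $v$ be the free wave on $\R^n$ with data $(f,g)$, and let $t\ge0$.
\begin{enumerate}
\item[(a)] $|v|\lesssim\varpi\,\|r^\theta(f,g)\|_{W^{k,1}}$. If $f=0$, then also $|v|\lesssim\|g\|_{H^k}$.
\item[(b)] If $f=\cO(r^{2-n})$ and $g=\cO(r^{1-n})$, then $|v|\lesssim\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The second bound follows from $|v|\lesssim\int|\hat g(\xi)||\xi|^{-1}d\xi$. For the first, recall the standard dispersive estimate \cite{SS}: the part of $e^{it|\nabla|}$ at dyadic frequency $\Lambda$ maps $L^1$ to $L^\infty$ with norm $O(\Lambda^n(1+\Lambda|t|)^{-\frac{n-1}2})$. Summing over $\Lambda$, with $k\ge n+1$, gives
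\[
|v|\lesssim\jap t^{-2}\|(f,g)\|_{W^{k,1}}.
\]
This suffices unless $\rho:=t-|x|\ge1$. In that case, split the data by a cutoff at scale $\rho$ into parts supported in $|y|\ge\rho/4$ and in $|y|\le\rho/2$. For the first part, the weight $r^\theta$ gains a factor $\rho^{-\theta}$. For the second, \eqref{eq:E} bounds $E$ and $\p_tE$ at $(t,x-y)$ by $C(t\rho)^{-2}$.

(b) Split the data into dyadic pieces supported in $r\simeq\rho$, $\rho\ge1$. The corresponding wave is $\rho^{2-n}v_\rho(t/\rho,x/\rho)$, where $v_\rho$ has data bounded in $C^k$ and supported in a fixed ball. By (a), it is $O(\rho^{4+\theta-n}\varpi(t,x))$. These bounds are summable.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:psi}}
We improve the three terms of $\cN$ one after another. Here $(f,g)$ are again the data of Lemma~\ref{lem:data}.

\medskip\noindent\emph{Step 1: local decay.}
Subtracting $e\cdot\nu'$ from $g$ does not change $\Pc\psi$. After this subtraction, \eqref{eq:tail} shows that the four norms in Proposition~\ref{prop:LED} are $O(\eps)$ for $\alpha=\beta$. This uses $r^{\beta-n}\in L^2$, which holds since $\beta<\frac n2$.

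In Duhamel's formula, apply Proposition~\ref{prop:LED} with $\alpha=\beta$ for $\tau\le t/2$ and with $\alpha=0$ for $\tau\ge t/2$. By \eqref{eq:F},
\[
\|r^{-9/2}\Pc\psi\|\lesssim\eps\jap t^{-\beta}+\eps^{3/2}\jap t^{-\beta}\int_0^{t/2}\jap\tau^{\beta-4+2\delta}d\tau+\eps^{3/2}\int_{t/2}^t\jap\tau^{-4+2\delta}d\tau\lesssim\eps\jap t^{-\beta}.
\]
Together with Proposition~\ref{prop:param}, this gives
\begin{equation}\label{eq:loc}
\|r^{-9/2}\psi\|\lesssim\eps\jap t^{-\beta}.
\end{equation}

\medskip\noindent\emph{Step 2: energy.}
The derivative of $\int|\p\psi|^2-V\psi^2$ is $2\jap{\cF,\p_t\psi}$, whose time integral is $O(\eps^{9/4})$ by \eqref{eq:F}. Since $V\lesssim r^{-9}$, \eqref{eq:loc} gives $\|\p\psi\|\lesssim\eps$.

Next let $w=H^{M/2}\psi$. As $H$ commutes with the left side of \eqref{eq:psi},
\[
\p_t^2w+Hw=h^{ij}\nabla_i\nabla_jw+h^i\nabla_i\p_tw+\mathcal G .
\]
Here $\mathcal G$ consists of $H^{M/2}h^0$ and commutators. The coefficients $h^{ij},h^i,h^0$ are smooth functions of the base point and of $(\psi/r,\p\psi)$, with bounded derivatives. The first two vanish to first order in $(\psi/r,\p\psi)$, and $h^0$ vanishes to second order. The Moser product and commutator inequalities \cite[\S6.4]{Hor}, applied in a uniform atlas, and \eqref{eq:Hardy} therefore give
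\[
\|\mathcal G\|\lesssim\|D\|_{L^\infty}\|\p\psi\|_{H^M}.
\]
Let $\mathcal E=\int|\p w|^2-Vw^2+h^{ij}\nabla_iw\nabla_jw$. Multiplying the equation by $\p_tw$ and using \eqref{eq:Dinf}, we get
\[
|\dot{\mathcal E}|\lesssim\|D\|_{L^\infty}\|\p\psi\|_{H^M}^2\lesssim\eps^{9/4}\jap t^{-2+\delta}.
\]
Hence $\mathcal E\lesssim\eps^2$. Elliptic regularity, \eqref{eq:Hardy} and interpolation give $\|\p\psi\|_{H^M}^2\lesssim\mathcal E+C\|\p\psi\|^2$. Thus $\|\p\psi\|_{H^M}\lesssim\eps$.

\medskip\noindent\emph{Step 3: pointwise decay.}
Insert Steps 1 and 2 into \eqref{eq:Dloc}. Since $\beta-\delta\ge2+\theta$,
\begin{equation}\label{eq:Dloc2}
\|r^{-9/2}D\|\lesssim\eps\jap t^{-2-\theta}.
\end{equation}
By Sobolev embedding, this proves the pointwise bound for $r\le3$.

For $r\ge3$, consider $v=J^*\psi$. With $W$ defined using $L=H$, it solves
\[
\p_t^2v-\Delta_0v=J^*\cF-W^*\psi .
\]
By \eqref{eq:tail} and Lemma~\ref{lem:pt}(b), the data contribute $O(\eps\varpi)$. The coefficients of $W^*$ are $\cO(r^{2-2n})$, and $r^{7-2n}\in L^2$. So Cauchy--Schwarz and \eqref{eq:Dloc2} give
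\[
\|r^\theta W^*\psi\|_{W^{k,1}}\lesssim\|r^{7-2n}\|\,\|r^{-9/2}D\|\lesssim\eps\jap t^{-2-\theta}.
\]
For $\tau\le t/2$ we have $\varpi(t-\tau,x)\lesssim\jap\tau^\theta\varpi(t,x)$. By Lemma~\ref{lem:pt}(a) and \eqref{eq:F}, these times contribute to Duhamel's formula at most a constant times
\[
\varpi(t,x)\int_0^\infty\jap\tau^\theta\big(\eps\jap\tau^{-2-\theta}+\eps^{3/2}\jap\tau^{\theta-2+\delta}\big)\,d\tau\lesssim\eps\varpi(t,x),
\]
because $2\theta+\delta<1$. For $\tau\ge t/2$, use the first bound in Lemma~\ref{lem:pt}(a) for $W^*\psi$ and the second for $J^*\cF$. These times contribute at most a constant times
\[
\int_{t/2}^t\eps\jap{t-\tau}^{-2}\jap\tau^{-2-\theta}+\eps^{3/2}\jap\tau^{-4+2\delta}\,d\tau\lesssim\eps\jap t^{-2-\theta}\le\eps\varpi(t,x).
\]
Thus $|\psi|\lesssim\eps\jap t^{-2}\jap{(t-r)_+}^{-\theta}$ everywhere. With Steps 1 and 2, this also gives $\cN\lesssim\eps$.\qed

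\end{document}
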